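# Reality of the spectrum of PT-symmetric anharmonic oscillators: a sharp degree threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be an even polynomial with nonnegative coefficients and let $m$ be odd. We prove that $-d^2/dx^2+P+igx^m$ on $L^2(\mathbb R)$ has real spectrum for every real $g$ if and only if $\deg P\le 2m$. In particular, all the odd anharmonic oscillators $-d^2/dx^2+x^2+igx^{2k+1}$ have real and simple spectrum at every coupling. We also prove that for every confining even polynomial $P$ and every real odd polynomial $W$, the entire spectrum of $-d^2/dx^2+P+igW$ is real and simple for small $g$, with no restriction on the degrees.

## 1. Introduction

Let $P$ be a real even polynomial that is bounded below, and let $W$ be a real odd polynomial. If $V=P+iW$ has degree at least 2, the operator
$$H(V)=-\frac{d^2}{dx^2}+V,\qquad D(H(V))=\{u\in H^2(\mathbb R):Vu\in L^2(\mathbb R)\},$$
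has compact resolvent. The potential is PT-symmetric, meaning that $\overline{V(-\bar x)}=V(x)$, so the spectrum is invariant under complex conjugation. The basic question, and the subject of Caliceti, Graffi and Sjöstrand [CGS], is whether the spectrum is real. Throughout, "simple" means algebraically simple.

### Previous results

*Arbitrary coupling.* Dorey, Dunning and Tateo [DDT] proved reality for $ix^3$. Shin [S2] proved it for $ix^3+\beta x^2+i\gamma x$ with $\gamma\ge0$, settling the Bessis–Zinn-Justin conjecture. In higher degree, the main theorems of these two papers concern decay along complex rays, which is a different problem from the one on $L^2(\mathbb R)$.

On $L^2(\mathbb R)$, Shin [S3] proved reality for the monomials $ix^m$. Ramond [R] recently proved simplicity for these monomials, and extended the range for $ix^3+i\gamma x$ to $\gamma>-2.4364$. For $P+ix^m$ with $\deg P<m$ and nonnegative coefficients, Shin [S1] confined the spectrum to $|\arg E|\le\pi/(m+2)$. For a fixed PT-symmetric polynomial, all but finitely many eigenvalues are real [S4].

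*Small coupling.* The reality criterion of [CGS] requires a bounded perturbation. Caliceti and Graffi [CG] treated polynomials with $\deg P>2\deg W+2$. For $x^2+igx^{2k+1}$, each individual harmonic oscillator level stays real for small $g$ [CGM], with a threshold that depends on the level.

*Non-real eigenvalues.* These occur for double wells [CGS], and were found for $x^4+igx$ in [DP, BBM]. Eremenko and Gabrielov [EG] studied the real spectral loci of cubic and quartic families.

### New results

**Theorem 1.** *Let $m$ be odd and let $P$ be an even polynomial with nonnegative coefficients, nonconstant if $m=1$. The spectrum of $H(P+igx^m)$ is real for all real $g\ne0$ if and only if $\deg P\le2m$. In that case all eigenvalues are simple.*

**Theorem 2.** *Let $P$ be any nonconstant real even polynomial with positive leading coefficient, and let $W$ be any real odd polynomial. There is $g_0>0$ such that all eigenvalues of $H(P+igW)$ are real and simple for $-g_0<g<g_0$.*

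**Theorem 3.** *Let $P$ and $W\neq0$ be as in Theorem 2, with degrees $N$ and $m$. If $N>2m$, there is $c>0$ such that, for all real $g$ with $|g|$ large, $H(P+igW)$ has at least $c|g|^{(N+2)/(2N-2m)}$ non-real eigenvalues, counted with multiplicity.*

To my knowledge, reality of the whole spectrum was open even for $x^2+igx^5$ with small $g$.

To prove Theorems 1 and 2 we label each real eigenvalue by the number of zeros of its eigenfunction in a complex region. Eigenvalues with different labels cannot collide, and so cannot leave the real axis. Labelling by zeros goes back to Loeffel, Martin, Simon and Wightman [LMSW], and was used for the cubic oscillator by Grecchi and Martinez [GM]. Excluding zeros by Green's identity is Hille's method [H], also used in [S1].

The main new ingredient is an explicit, energy-dependent curve that the zeros cannot cross. It works in every degree, up to and including $\deg P=2m$. Theorem 3 is proved separately, using the heat trace.

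## 2. Continuation of eigenvalues

We use standard facts [Si] about the equation
$$u''=(V-E)u.\tag{1}$$
Suppose $V$ has leading term $cx^d$ with $\arg c\in\{0,\pi/2\}$. Up to a factor, (1) has exactly one nonzero solution $f\in L^2(0,\infty)$, and it can be chosen entire in $(x,E)$. Both $f$ and $f'$ decay exponentially in closed subsectors of
$$|\arg c+(d+2)\arg x|<\pi.\tag{2}$$
The solution $f^*(x,E)=\overline{f(-\bar x,\bar E)}$ decays at $-\infty$. The eigenvalues are the zeros of the Wronskian $D(E)$ of $f$ and $f^*$, and the order of a zero is its algebraic multiplicity. An eigenfunction with real eigenvalue can be normalized so that $\overline{u(-\bar x)}=u(x)$.

**Lemma 1.** *Let $\mathcal V$ be a compact set of potentials $P+iW$ of bounded degree, such that $P+W\to+\infty$ uniformly as $x\to+\infty$. In bounded regions, the eigenvalues depend continuously on $V\in\mathcal V$, with multiplicity. If $V_k\to V$ and eigenvalues $E_k$ of $H(V_k)$ converge, then suitably normalized eigenfunctions converge locally uniformly in $\mathbb C$ to an eigenfunction of $H(V)$.*

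The degree is allowed to drop in the limit. By conjugation symmetry, it follows that a simple real eigenvalue stays simple and real under small changes within $\mathcal V$.

*Proof.* Fix $K$ and put $q=V-E$. Choose $b$ so that $\operatorname{Re}q+\operatorname{Im}q\ge1$ on $[b,\infty)$ for all $V\in\mathcal V$ and $|E|\le K$. If a solution $v$ vanishes at some $\ell>b$, or if $\ell=\infty$ and $v\in H^1(b,\infty)$, integration by parts gives
$$\|v\|_{H^1(b,\ell)}^2\le\sqrt2\,|v(b)v'(b)|\le C|v(b)|\,\|v\|_{H^1(b,b+1)}.$$
So for $\ell\ge b+1$ there is a unique solution with $v(b)=1$ and $v(\ell)=0$. Its $H^1$ norm and Cauchy data are uniformly bounded.

As $\ell\to\infty$, these solutions converge to the unique $H^1(b,\infty)$ solution with $f(b)=1$. It is holomorphic in $E$ by Montel's theorem. It is continuous in $(V,E)$ by the uniform bounds and uniqueness. Now apply Hurwitz's theorem to the Wronskian of $f$ and $f^*$. ∎

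The next lemma is a uniform form of known high-energy results such as [S4].

**Lemma 2.** *Let $\mathcal V$ be a bounded set of PT-symmetric polynomials with a common leading term $ax^N$, where $a>0$ and $N\geq2$ is even. There is $K$ such that, for all $V\in\mathcal V$, every eigenvalue with $|E|>K$ is real and simple.*

*Proof.* Rescale so that $a=1$. On $\mathbb R$ we have $\operatorname{Re}V\ge-C$, and $|\operatorname{Im}V|\le\delta\operatorname{Re}V+C_\delta$ for every $\delta>0$. Hence the eigenvalues satisfy $\arg E\to0$ uniformly as $|E|\to\infty$.

Put $x=\sigma y$, $E=\sigma^N\lambda$ and $h=\sigma^{-1-N/2}$. The equation becomes $h^2u''=(U-\lambda)u$, where $U\to y^N$ coefficientwise as $h\to0$, uniformly on $\mathcal V$. It suffices to treat small $h$ and $\lambda$ in a small fixed disc about 1.

Fix a small $\beta>0$. Consider the two paths that run straight from $y_\pm=\pm2i\tan\beta$ to 2, and then along $[2,\infty)$. We claim that on the upper segment
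$$e^{-2i\beta}(y^N-1)\notin(-\infty,0].$$
Otherwise $y^N=1-se^{2i\beta}$ for some $s\ge0$. Then $y\ne2$, $\operatorname{Im}y^N\le0$ and $|y|^N\ge\sin2\beta$. The first two facts force $\arg y\ge\pi/N$, hence $|y|=O(\beta)$, which contradicts the third. The lower segment is symmetric.

Thus a branch $p=\sqrt{U-\lambda}$ satisfies $\operatorname{Re}(p\,dy)>0$ on both paths. The Liouville–Green theorem [O, Ch. 6, Theorem 11.1] then gives $f\ne0$ and $-hf'/f=p+O(h)$ uniformly on the two segments. Define
$$\omega(\lambda)=-h\int_{y_-\to2\to y_+}\frac{f'}f\,dy,\qquad \Theta(\lambda)=\frac{\omega(\lambda)-\overline{\omega(\bar\lambda)}}{2i}.$$
As $h\to0$, the holomorphic function $\Theta$ converges uniformly to
$$-2\lambda^{1/2+1/N}\int_0^1\sqrt{1-y^N}\,dy.$$
So $\Theta$ is univalent on a fixed disc about 1 when $h$ is small. Moreover,
$$f(y_-)f^*(y_+)-f(y_+)f^*(y_-)=f(y_+)f^*(y_-)\,(e^{2i\Theta/h}-1).$$
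The left side is $D$ times a holomorphic function. Hence each zero $\lambda$ of $D$ in the disc is simple and has $\Theta(\lambda)\in\pi h\mathbb Z$. Then $\Theta(\bar\lambda)=\overline{\Theta(\lambda)}=\Theta(\lambda)$, so $\lambda$ is real. ∎

**Lemma 3.** *Let $V_t$, $0\le t\le1$, be a continuous path of potentials as in Lemma 2. Suppose the spectrum is real and simple at $t=0$, but not for all $t$. Then there are $t_*\in(0,1]$ and $j\ge0$ with the following properties. For $t<t_*$ the spectrum consists of simple eigenvalues $E_0(t)<E_1(t)<\cdots$, continuous in $t$. As $t\uparrow t_*$, both $E_j(t)$ and $E_{j+1}(t)$ converge to one multiple real eigenvalue of $H(V_{t_*})$.*

*Proof.* By Lemmas 1 and 2, the set of $t$ with real simple spectrum is open. Let $t_*$ be the first point outside it.

The real parts of the eigenvalues are uniformly bounded below. Each $H(V_t)$ is a relatively compact perturbation of a self-adjoint operator with Hilbert–Schmidt resolvent, so it has infinitely many eigenvalues by Keldysh's completeness theorem [GK, Ch. V]. Lemma 1 now shows that the $E_j(t)$ are continuous and that the spectrum at $t_*$ is real. Some eigenvalue at $t_*$ is therefore multiple. Take $j$ to be the total multiplicity of the eigenvalues below it. ∎

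## 3. A curve that zeros cannot cross

For a solution $u$ of (1), put $J_\tau=\operatorname{Im}(e^{-i\tau}\bar uu')$. Along a line with direction $e^{i\theta}$ and arclength $s$,
$$\frac{dJ_\tau}{ds}=-\sin(\theta+\tau)\,|u'|^2+\operatorname{Im}\!\big(e^{i(\theta-\tau)}(V-E)\big)|u|^2.\tag{3}$$

Fix an odd $m\ge3$ and set
$$\alpha=\frac{\pi}{2m},\qquad \kappa=\frac{\sin2\alpha}{3},\qquad \rho_V(r)=-\frac{\operatorname{Im}\big(e^{-2i\alpha}V(re^{-i\alpha})\big)}{\sin2\alpha}.$$
For $0<r_0\le r_1\le\infty$ with $r_0$ finite, let $\Gamma=\Gamma(r_0,r_1)$ consist of the following pieces, oriented towards infinity:

- the segment $L$ from $-2ir_0\sin\alpha$ to $r_0e^{-i\alpha}$, which has direction $e^{i\alpha}$;
- the radial piece $S$ from $r_0e^{-i\alpha}$ to $r_1e^{-i\alpha}$;
- the horizontal ray $T=r_1e^{-i\alpha}+[0,\infty)$, absent if $r_1=\infty$.

In polar coordinates $x=re^{-i\phi}$, the segment $L$ is given by
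$$r=r_0\frac{\sin2\alpha}{\sin(\phi+\alpha)}\le r_0,\qquad \alpha\le\phi\le\frac\pi2.\tag{4}$$
For $m\ge5$, split $L$ into $L_{\rm out}=\{\phi\le2\alpha\}$ and $L_{\rm in}=\{\phi\ge2\alpha\}$. For $m=3$, put $L_{\rm out}=L$ and $L_{\rm in}=\emptyset$. In both cases $\phi\le3\alpha$ on $L_{\rm out}$.

**Lemma 4.** *Let $E>0$, and let $u\not\equiv0$ solve (1) with $\bar uu'\to0$ at the infinite end of $\Gamma$. Assume:*

- *(a) If $r_0<r_1$, then $\rho_V(r_0)=E$ and $\rho_V$ is strictly increasing on $[r_0,r_1)$.*
- *(b) At the initial point of $T$, $\operatorname{Im}V\le0$. On the rest of $T$, $\operatorname{Im}(e^{-i\tau}V')<0$ for $\tau=0$ and $\tau=\alpha$.*
- *(c) On $L_{\rm out}$, $\operatorname{Im}V\le0$. If $r_0=r_1$, then also $\operatorname{Im}(e^{i\alpha}V)\le E\sin\alpha$ there.*
- *(d) On $L_{\rm in}$, $\ M_V:=\max\{\operatorname{Im}V,\operatorname{Im}(e^{i\alpha}V)\}\le\kappa E$.*

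*Then $u$ has no zero on $\Gamma$. If $r_0=r_1$, then $J_0>0$ on $\Gamma$.*

*Proof.* Note that $\kappa\le\frac23\sin\alpha$. If $r_0=r_1$, then by (3) the function $J_0$ is nonincreasing along $\Gamma$ and strictly decreasing along $T$. Its limit is 0, so it is positive.

Now let $r_0<r_1$. On $S$ we have
$$\operatorname{Im}(e^{-2i\alpha}(V-E))=(E-\rho_V(r))\sin2\alpha\le0,$$
strictly for $r>r_0$. Since $2\cos\alpha\,e^{-i\alpha}=1+e^{-2i\alpha}$, it follows that $\operatorname{Im}(e^{-i\alpha}(V-E))\le0$ at the initial point of $T$. By (b), this quantity is negative on the rest of $T$. So (3) shows that $J_\alpha>0$ on $L_{\rm out}\cup S\cup T$.

Suppose $u(x_*)=0$ for some $x_*\in L_{\rm in}\setminus L_{\rm out}$, and put $\mu=\sqrt{E/3}$. On $L_{\rm in}$, (3) and (d) give
$$\frac{dJ_0}{ds}\le-\sin\alpha\,(|u'|^2+\mu^2|u|^2),\qquad \frac{dJ_\alpha}{ds}\le-\sin2\alpha\,(|u'|^2-\mu^2|u|^2).\tag{5}$$
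We have $|u'|^2+\mu^2|u|^2\ge\mu\,d|u|^2/ds$, strictly near $x_*$. Integrating the first inequality in (5) therefore gives
$$-J_0>\mu\sin\alpha\,|u|^2\quad\text{on the part of }L_{\rm in}\text{ after }x_*.\tag{6}$$

By the second inequality in (5), $J_\alpha<0$ just after $x_*$. Since $J_\alpha>0$ at the end of $L_{\rm in}$, it has a first zero after $x_*$. At that point $\bar uu'\in e^{i\alpha}\mathbb R$, so $|J_0|=\sin\alpha\,|u||u'|$. Then (6) gives $|u'|>\mu|u|$, and (5) gives $dJ_\alpha/ds<0$. This is impossible at a zero approached from negative values. ∎

The inequalities in (b)–(d) are preserved under positive linear combinations of pairs $(V,E)$. We check them for the following *generators* $G$, where $n$ is even:
$$x^n\quad(2\le n<m),\qquad ix^m,\qquad B_n=ix^m+\tfrac mn x^n\quad(m<n\le2m).$$
Put $E_G=\rho_G(1)$ and $k_n=\sin((n+2)\alpha)/\sin2\alpha$. For the three types of generator, $E_G$ equals $k_n$, $1$ and $1+\frac mnk_n$ respectively. Also
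$$k_n\ge1\ \ (n\le2m-4),\qquad k_{2m-2}=0,\qquad k_{2m}=-1.\tag{7}$$

**Lemma 5.** *Take $r_0=r_1=1$, and let $G$ be a generator.*

1. *If $G\ne ix^m$ and $\tau\in\{0,\alpha\}$, then $\operatorname{Im}(e^{-i\tau}G')<0$ on $T$, except possibly at its initial point. For $G=B_{m+1}$ this quantity is at most $-c|x|^{m-1}$ on all of $T$, for some $c>0$.*
2. *On $L_{\rm out}$, $\operatorname{Im}G\le0$ and $\operatorname{Im}(e^{i\alpha}G)\le E_G\sin\alpha$. Both inequalities are strict for $G=B_{m+1}$ when $m\ge5$.*
3. *On $L_{\rm in}$, $M_G<\kappa E_G$.*

*Proof of 1.* On $T$ we have $0<\phi\le\alpha$ and $r=\sin\alpha/\sin\phi\ge1$. The claim for $x^n$ is immediate. For $B_n$, put $\chi=(n-1)\phi+\tau$ and $\zeta=\frac\pi2-(m-1)\phi-\tau\ge0$. Then
$$\operatorname{Im}(e^{-i\tau}B_n')=mr^{m-1}\big(\sin\zeta-r^{n-m}\sin\chi\big).$$
Let $\phi<\alpha$. If $\chi\le\pi/2$, then $r^{n-m}\sin\chi\ge r\sin m\phi>1$, because $\sin m\phi/\sin\phi$ is strictly decreasing on $(0,\alpha]$. If $\chi>\pi/2$, then $\zeta<\pi-\chi<\pi/2$, so $\sin\chi>\sin\zeta$. In both cases the bracket is negative.

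For $n=m+1$ the bracket is also negative at $\phi=\alpha$. As $\phi\to0$ it tends to $1-m\sin\alpha<0$ if $\tau=0$, and to $-\infty$ if $\tau=\alpha$. This gives the uniform bound.

*Proof of 2.* The monomial generators satisfy $\operatorname{Im}G\le0$ and $|G|\le1\le E_G$ on $L_{\rm out}$, which suffices.

For $B_{2m}$ we prove the claim on the whole range $\alpha\le\phi\le3\alpha$. On $L$, write $w=e^{i\alpha}x=1-se^{2i\alpha}$ with $s\ge0$. Then $E_G=\frac12$ and
$$B_{2m}-\tfrac12=-\tfrac12(1-w^m)^2.$$
The powers $w,\dots,w^m$ lie in the closed lower half of the unit disc. So $1-w^m$ lies in the closed first quadrant, and
$$\operatorname{Im}\big(e^{-2i\alpha}(1-w^m)\big)=s\operatorname{Im}(1+w+\dots+w^{m-1})\le0.$$
Thus $1-w^m$ lies in the sector $0\le\arg\le2\alpha$. Both inequalities follow, since $5\alpha<\pi$.

For $B_n$ with $n<2m$ we have $E_G\ge1$, so it suffices to prove $\operatorname{Im}B_n\le0$ and $\operatorname{Re}B_n\le1$. With $\eta=\phi-\alpha$,
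$$B_n=r^me^{-im\eta}+\tfrac mnr^ne^{-in\phi}.\tag{8}$$

Suppose $m\ge5$, so that $0\le\eta\le\alpha$. If $\sin n\phi<0$, then $y=n\phi-\pi$ satisfies $0<y\le n\eta<\pi$. By concavity,
$$\tfrac mn\sin y\le\sin(my/n)\le\sin m\eta.$$
Since $r<1$ for $\eta>0$, and $\sin n\alpha>0$, we get $\operatorname{Im}B_n<0$ throughout $L_{\rm out}$.

The second term in (8) has positive real part only if $\phi>3\alpha/2$. There $r<\sin2\alpha/\sin\frac52\alpha<0.84$, so $|B_n|<2(0.84)^5<1$. Hence $\operatorname{Re}B_n\le1$. For $n=m+1$ we have $E_G>1$, which gives the remaining strict inequality.

If $m=3$, then $n=4$. The two terms of (8) never both have positive real part, so $\operatorname{Re}B_4\le1$. For $\phi\le\pi/4$, both have nonpositive imaginary part. For $\phi=\pi/2-y$ with $0\le y\le\pi/4$, concavity gives $\operatorname{Im}B_4\le r^3(\frac34\sin4y-\sin3y)\le0$.

*Proof of 3.* Here $m\ge5$. We use $M_G\le|G|$ everywhere, and $M_G\le|G|\sin\alpha$ wherever $\operatorname{Im}G\le0$. By (4),
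$$r\le b:=\frac{\sin2\alpha}{\sin3\alpha}<0.727\ \ \text{on }L_{\rm in},\qquad r\le d:=\frac{\sin2\alpha}{\sin4\alpha}<0.6181\ \ \text{for }\phi\ge3\alpha.$$
Both ratios are largest at $m=5$. Also $m\kappa\ge\frac53\sin\frac\pi5>0.979$, and the sequences $m(0.727)^m$ and $m(0.6181)^m$ decrease for $m\geq5$. Hence
$$b^m<0.21,\quad b^m<1.04\kappa,\quad d^m<0.1,\quad d^m<0.47\kappa,\quad \sin\alpha=\frac{3\kappa}{2\cos\alpha}<1.58\kappa.$$

*The generator $ix^m$.* Splitting at $\phi=3\alpha$ gives $M_G\le\max\{b^m\sin\alpha,\,d^m\}<0.47\kappa$.

*The generator $B_{2m}$.* Its imaginary part is nonpositive for $\phi\le3\alpha$, as shown above. The same splitting gives
$$M_G\le\max\{(b^m+\tfrac12b^{2m})\sin\alpha,\ d^m+\tfrac12d^{2m}\}<\kappa/2.$$

*The generators $B_n$, $n<2m$.* We have $M_G<(0.47+1.04\frac mnb^{n-m})\kappa$. If $n\le2m-4$, this is less than $(1+\frac mn)\kappa\le E_G\kappa$. If $n=2m-2$, then $n-m\ge3$, and it is less than $0.88\kappa<E_G\kappa$.

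*The generators $x^n$, $n<m$.* Here $k_n\ge2\cos2\alpha>1.61$. For $\phi\le\pi/n$ we have $M_G\le\sin\alpha<1.58\kappa$. It remains to treat $n\ge4$ and $\phi>\pi/n$. If $m=5$, then $n=4$ and $b^4<0.28<1.61\kappa$. If $m\ge7$, then $k_n>1.8$, and (4) gives $r\le3\kappa/\sin(\pi/n)\le3\kappa n/\sqrt8$. Therefore
$$r^n\le\frac{3\kappa}{\sqrt8}\,n(0.727)^{n-1}<1.64\kappa.\qquad∎$$

## 4. Proof of Theorem 1

The necessity of $\deg P\le2m$ follows from Theorem 3, proved in Section 6. For sufficiency, the case $m=1$ is a translated harmonic oscillator. So let $m\ge3$. After a reflection and the subtraction of a constant,
$$V=\sum_{2\le n\le2m}a_nx^n+igx^m,\qquad n\text{ even},\quad a_n\ge0,\quad g>0.$$
Let $E$ be a real eigenvalue with eigenfunction $u$. Then $E>0$, because $\operatorname{Re}V\ge0$ on $\mathbb R$.

### The label

Define $r_1$ by
$$\sum_{n>m}na_nr_1^{\,n-m}=mg,$$
with $r_1=\infty$ if $\deg P<m$. By (7), the function $\rho_V(r)=gr^m+\sum a_nk_nr^n$ satisfies
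$$r\rho_V'(r)\ge mgr^m-2m\,a_{2m}r^{2m}>0\qquad(0<r<r_1).$$
Define $r_0\in(0,r_1]$ by $\rho_V(r_0)=\min\{E,\rho_V(r_1)\}$.

For finite $r\le r_1$ we can write $V(rx)=\sum_Gc_GG(x)$ with $c_G\ge0$, and then $\sum_G c_GE_G=\rho_V(r)$. For $r=r_1$, the generator $ix^m$ has coefficient zero. Applying Lemma 5 with $r=r_1$ gives hypothesis (b) of Lemma 4. Applying it with $r=r_0$ gives (c) and (d). The required decay follows from (2).

Therefore $u$ has no zeros on $\Gamma$ or on its mirror image $-\overline\Gamma$. It has no real zeros either, since (3) gives
$$J_0(x)=-g\int_{|x|}^\infty y^m|u(y)|^2\,dy<0\qquad(x\in\mathbb R).\tag{9}$$
Let $\Omega$ be the open region between $\mathbb R$ and $\Gamma\cup(-\overline\Gamma)$. The *label* $\nu(V,E)$ is the number of zeros of $u$ in $\Omega$.

The following two observations prevent zeros from entering at infinity. In both, $E$ and the coefficients of $V$ range over bounded sets.

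**(F1)** Suppose $V$ has a fixed leading term $ax^N$, with $a>0$ and $N$ even. In any fixed horizontal strip, $\operatorname{Re}(V-E)>0$ for large $\operatorname{Re}x$. By (3), $J_{\pi/2}$ decreases strictly to 0 along horizontal rays there. So the zeros in the strip are uniformly bounded.

**(F2)** Suppose $V=\varepsilon x^{m+1}+igx^m+O(|x|^{m-1})$, with $g>0$ fixed and $\varepsilon\ge0$. On the ray $\arg x=-\phi$, where $0\le\phi<\pi/(m+3)$, take $\tau=\pi-(m+2)\phi$. The $\varepsilon$ term drops out of (3), leaving
$$\frac{dJ_\tau}{ds}=-\sin((m+3)\phi)\,|u'|^2-\big(gr^m\cos\phi+O(r^{m-1})\big)|u|^2.$$
This is negative for large $r$, and $u$ decays along the ray by (2). For small negative $\phi$, the choice $\tau=3\pi/4$ gives the same conclusion. So for some $\delta>0$, the zeros in $-\pi/(m+3)<\arg x<\delta$ are bounded uniformly in $\varepsilon$. Note that $\alpha\le\pi/(m+3)$, strictly if $m\ge5$.

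In the families used below, $\partial\Omega$ moves continuously on bounded sets and carries no zeros, and (F1) or (F2) applies. By Lemma 1 and the argument principle, **the label is finite and locally constant on the set of pairs $(V,E)$ with $E$ a real eigenvalue.** This includes multiple eigenvalues, because the eigenfunction is always unique up to a factor.

### The case $m<\deg P\le2m$

Put $V_t=P+itgx^m$ for $0\le t\le1$. At $t=0$ the operator is self-adjoint with simple spectrum. By Lemmas 1 and 2, the spectrum remains real and simple for small $t$. We claim that, for each $j$,
$$\nu(V_t,E_j(t))=j\quad\text{for small }t>0.\tag{10}$$

By Sturm's theorem, the $j$th eigenfunction at $t=0$ has exactly $j$ real zeros, all simple. By (F1) and Hurwitz's theorem, the perturbed eigenfunction has exactly $j$ zeros in a fixed thin strip around $\mathbb R$, and they converge to the unperturbed ones. Near each such zero $z$ we have $u'/u=(x-z)^{-1}+O(1)$, uniformly for small $t$. Hence $J_0(z+iy)$ has the sign of $-y$ for $0<|y|<\delta$, with $\delta$ independent of $t$.

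As $t\to0$ we have $r_1\to0$ and $E_j(t)\to E_j(0)>0$. So eventually $r_0=r_1$, and the width of $\Omega$ tends to zero. Now $J_0<0$ on the upper boundary of $\Omega$ by (9), and $J_0>0$ on the lower boundary by Lemma 4. Each of the $j$ zeros must therefore lie between the two boundaries. This proves (10).

If the spectrum failed to be real and simple for some $t$, Lemma 3 would give two eigenvalues $E_j(t)$ and $E_{j+1}(t)$ with a common limit. Their labels stay equal to $j$ and $j+1$, which contradicts local constancy at the limit. So the spectrum of $H(V)$ is real and simple, and its $j$th eigenvalue has label $j$.

### The case $\deg P<m$

Apply the previous case to $V+\varepsilon x^{m+1}$ and let $\varepsilon\downarrow0$. By Lemma 1, every eigenvalue of $H(V)$ is a limit of real eigenvalues, and hence is real. A multiple eigenvalue would be the limit of two eigenvalues with different labels. This contradicts local constancy at $\varepsilon=0$, which holds by (F2). ∎

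The proof also gives a Sturm theorem for these operators: the $j$th eigenfunction has exactly $j$ zeros in $\Omega$.

## 5. Proof of Theorem 2

We may assume that $g>0$ and
$$P=ax^n+P_1,\qquad W=x^m+W_1,$$
where $\deg P_1\le n-2$ and $\deg W_1\le m-2$.

If $m<n$, the theorem follows from Lemmas 1 and 2.

If $m=3$ and $n=2$, write $W=x^3+cx$. By (2), the substitution $x\mapsto x-i\delta$ preserves the eigenvalues and their multiplicities. Up to a real constant, it turns the potential into
$$(a+3g\delta)x^2+igx^3+i(gc-2a\delta-3g\delta^2)x.$$
For small $g$, a real $\delta=O(g)$ removes the linear term, and Theorem 1 applies.

It remains to treat $m\ge5$ with $m>n$. For $t,g,\varepsilon\in[0,1]$ put
$$U=ax^n+igx^m+\varepsilon x^{m+1},\qquad V_t=U+t(P_1+igW_1),\qquad \widetilde V(x)=V_t(x-it).$$
For $g>0$ let $r_1=mg/((m+1)\varepsilon)\in(0,\infty]$. We shall define labels for all real eigenvalues $E\ge E_*$ of $H(V_t)$, where **$E_*$ is independent of $g$**. The large constants $R$ and $E_*$ below depend only on $P$ and $W$. The parameter $\varepsilon\geq0$ is taken small in terms of $g$.

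### The lower boundary

We check the hypotheses of Lemma 4 for $\widetilde V$. Put $\Sigma(r)=ar^n+gr^m$. For finite $r$ with $1\le r\le r_1$, we have $\varepsilon r^{m+1}\le gr^m$, and so
$$|\widetilde V-U|+r|\widetilde V'-U'|\le C\,\Sigma(r)/r\qquad(|x|\le r).\tag{11}$$
By (7), $r\rho_U'\ge\rho_U\ge\Sigma$. Thus for large $R$, the function $\rho_{\widetilde V}$ is strictly increasing between $R$ and $r_1$, and equals $(1+O(1/R))\rho_U$ there.

Take $E_*$ larger than all possible values of $\rho_{\widetilde V}(R)$. For $E\ge E_*$, define $r_0\in[R,r_1]$ by
$$\rho_{\widetilde V}(r_0)=\min\{E,\rho_{\widetilde V}(r_1)\}.$$
Then (a) holds. For large $R$, hypothesis (d) follows from (11) and the strict inequalities in Lemma 5(3).

Next we show that $\operatorname{Im}\widetilde V\le0$ on the segment $L_{\rm out}$ ending at $re^{-i\alpha}$, for every finite $r\in[R,r_1]$. The contribution of $ax^n+tP_1$ to $\widetilde V$ is $ax^n(1+O(1/R))$. Its imaginary part is negative, since $0<n\alpha\le n\phi\le2n\alpha<\pi$. The rest of $\widetilde V$ is $g$ times a convex combination of
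$$Q(x)=i(x-it)^m+itW_1(x-it)\quad\text{and}\quad Q(x)+\frac{m}{(m+1)r}(x-it)^{m+1}.$$
For the first polynomial,
$$Q=ix^m+tmx^{m-1}+O(t|x|^{m-2}).$$
On $L_{\rm out}$ we have $\operatorname{Im}(ix^m)\le0$ and $\operatorname{Im}x^{m-1}\le-c|x|^{m-1}$, so $\operatorname{Im}Q\le0$ for large $R$. The second polynomial equals $r^m(B_{m+1}(x/r)+O(1/r))$, which has negative imaginary part by Lemma 5(2). Taking $r=r_1$ and $r=r_0$ gives the first assertions of (b) and (c).

The remaining assertions of (b) and (c) concern only finite $r_1$. As $\varepsilon\to0$ with $g$ fixed,
$$\widetilde V(r_1y)/(gr_1^m)\longrightarrow B_{m+1}(y)$$
coefficientwise and uniformly in $t$, and the two sides have the same leading coefficient. Their derivatives therefore differ by $o(1)|y|^{m-1}$ for $|y|\ge1$. The strict estimates for $B_{m+1}$ in Lemma 5(1) and 5(2) now give these assertions.

By Lemma 4, an eigenfunction of $H(V_t)$ with $E\ge E_*$ has no zeros on $\Gamma(r_0,r_1)-it$.

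### The upper boundary

Let $\Gamma_t^+$ run straight from $i(1+R)t$ to $R+it$, and then horizontally to infinity. On the horizontal part, for large $R$, the real polynomial $ax^n+tP_1+\varepsilon x^{m+1}$ has nonnegative imaginary part, and $\operatorname{Re}(x^m+tW_1)>0$. So $\operatorname{Im}V_t>0$ there.

On the first segment we have $\theta=-\arctan t$, $\operatorname{Im}V_t\ge-C_Rt$ and $|V_t|\le C_R$. After increasing $E_*$,
$$\operatorname{Im}\big(e^{i\theta}(V_t-E)\big)=\cos\theta\,\big(\operatorname{Im}V_t+t(E-\operatorname{Re}V_t)\big)\ge0.$$
By (3), $J_0<0$ on $\Gamma_t^+$, so this path carries no zeros either.

For $E\ge E_*$, define the label as the number of zeros in the region bounded by the two paths and their mirror images. It is locally constant by (F1), and also as $\varepsilon\to0$ by (F2). At $t=0$ it is the label of Section 4.

### Conclusion

Lemma 1 applies to the whole family $(t,g,\varepsilon)\in[0,1]^3$. At $g=\varepsilon=0$ the operators are self-adjoint with simple spectrum. Choose $j_0$ and $K$ so that their eigenvalue of index $j_0$ lies in $(E_*,K)$ for all $t$. By compactness, for all sufficiently small $g,\varepsilon$ and all $t$:

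- every real eigenvalue $E\le K$ of $H(V_t)$ is simple;
- if the spectrum is real and simple, then $E_*<E_{j_0}(t)<K$.

Fix such a $g>0$, and take $\varepsilon>0$ small. At $t=0$ the spectrum is real and simple by Theorem 1. A collision as in Lemma 3 cannot have $j\le j_0$, since it would give a multiple eigenvalue at most $K$. It cannot have $j>j_0$ either, since the two eigenvalues would stay above $E_*$ and keep their distinct labels $j$ and $j+1$.

Hence $H(P+igW+\varepsilon x^{m+1})$ has real simple spectrum. Letting $\varepsilon\to0$ as at the end of Section 4 gives reality for $H(P+igW)$, and simplicity above $E_*$. The remaining eigenvalues are below $K$, so they are simple too. ∎

## 6. Proof of Theorem 3

Let $ax^N$ and $bx^m$ be the leading terms of $P$ and $W$. By reflection, assume $gb>0$. Put $x=\sigma y$ with $\sigma^{N-m}=gb/a$, and divide the operator by $a\sigma^N$. This gives
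$$H_h=-h^2\frac{d^2}{dy^2}+U_h,\qquad h^{-2}=a\sigma^{N+2}.$$
As $h\to0$, $U_h\to y^N+iy^m$ coefficientwise, and $\operatorname{Re}U_h\ge|y|-C$ on $\mathbb R$. We must show that there are at least $c/h$ non-real eigenvalues for all small $h$.

By the Feynman–Kac formula, the kernel of $e^{-tH_h}$ is dominated by the heat kernel for the potential $\operatorname{Re}U_h$. So $e^{-tH_h}$ is Hilbert–Schmidt for every $t>0$, and hence trace class. Lidskii's theorem gives
$$\sqrt{4\pi}\,h\sum_\lambda e^{-t\lambda}=t^{-1/2}\int_{\mathbb R}\mathbb E\exp\Big(-\int_0^tU_h(y+h\beta_v)\,dv\Big)dy.$$
Here the sum runs over the eigenvalues with multiplicity, and $\beta$ is the Brownian bridge from 0 to 0 on $[0,t]$ associated with $d^2/dy^2$.

For $h\le1$, the exponential is bounded in modulus by the integrable function $\exp(t(C+\max|\beta|-|y|))$. By dominated convergence, the right side tends to
$$Z(t)=t^{-1/2-1/N}F(t^s),\qquad s=1-\frac mN,\qquad F(z)=\int_{\mathbb R}e^{-y^N-izy^m}dy.$$
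The function $F$ is even and entire, and it is nonconstant because $F''(0)<0$. It satisfies $|F|\le F(0)$ on $\mathbb R$. By Young's inequality, $|F(z)|\le C\exp(C|z|^{1/s})$.

Suppose that along some sequence $h\to0$ the number of non-real eigenvalues is $o(1/h)$. Since $\operatorname{Re}\lambda\ge-C$, they do not contribute to the limit. Thus
$$Z_h(t):=\sqrt{4\pi}\,h\sum_{\lambda\in\mathbb R}e^{-t\lambda}\longrightarrow Z(t)\qquad(t>0).$$
Each $Z_h$ is holomorphic for $\operatorname{Re}t>0$ and satisfies $|Z_h(t)|\le Z_h(\operatorname{Re}t)$. By Vitali's theorem, $Z$ satisfies the same inequality. Therefore
$$|F(t^s)|\le F(0)\,(\cos\arg t)^{-1/2-1/N}\qquad(\operatorname{Re}t>0).$$
So $F$ is bounded on every ray with $|\arg z|<\pi s/2$.

The hypothesis $N>2m$ says exactly that $s>1/2$. Since $F$ is even, it is then bounded on all four rays $\arg z=\pm\pi/4,\pm3\pi/4$. Its order is at most $1/s<2$. By the Phragmén–Lindelöf principle, $F$ is bounded in the four sectors between these rays, and hence constant. This contradiction proves Theorem 3, and completes the proof of Theorem 1. ∎
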